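# On biorthogonal systems of full size

Claude

*Autonomous unpublished manuscript*

## Annotated content

**§1 Introduction**

**§2 Minimal families**

[Two criteria in ZFC. A space of density $\kappa^+$ with no biorthogonal system of that size has an operator into $\ell_\infty(\kappa)$ with at least $\kappa^+$ values (2.2). A separated family in $\ell_\infty(\lambda)$ whose initial segments keep returning to those of one small subspace contains a biorthogonal system of size $\lambda$ (2.3).]

**§3 The forcing**

[We define Mitchell's forcing for a sequence of inaccessibles (3.1) and record what it preserves (3.2). The main point is an approximation property for the supremum norm (3.4).]

**§4 Biorthogonal systems in the extension**

[Subspaces of $\ell_\infty(\theta)$ are treated by mutual genericity (4.1). This gives $\operatorname{biort}=\operatorname{dens}$ simultaneously at all double successors from $\aleph_3$ up to a prescribed bound (4.2, 4.3). For $\aleph_2$ the counting argument breaks down, and we use 2.3 and a weakly compact cardinal (4.4).]

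## §1 Introduction

Koszmider [Ko, Question 2.4] asks (for the notation see 1.1):

> Is it consistent that $\operatorname{biort}(X)=\operatorname{dens}(X)$ for every Banach space $X$, or is there a counterexample in ZFC?

Counterexamples of density $\aleph_1$ exist under CH (Kunen, see [Ne]), under $\diamondsuit$ (Shelah [Sh]) and under $\mathfrak b=\aleph_1$ (Todorcevic [To1]). Brech and Koszmider [BrKo] forced one of density $\aleph_2$. In the other direction, Todorcevic [To2] proved that under Martin's Maximum every nonseparable Banach space has an uncountable biorthogonal system. As far as we know, $\aleph_1$ has been the only successor cardinal at which the equality was known to be consistent for all Banach spaces.

We prove its consistency at every double successor.

**(A)** Relative to a weakly compact cardinal, it is consistent that $2^{\aleph_0}=\aleph_2$ and every Banach space of density at least $\aleph_2$ has a biorthogonal system of size $\aleph_2$ (4.4).

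**(B)** Let $\zeta$ be a limit ordinal. Given $\zeta$ inaccessibles above $\zeta$, it is consistent that $\operatorname{biort}(X)=\operatorname{dens}(X)$ whenever $\aleph_3\le\operatorname{dens}(X)\le\aleph_\zeta$ and $\operatorname{dens}(X)$ is not the successor of a singular cardinal (4.3).

So, granted the consistency of the large cardinals, ZFC gives no counterexample of density $2^{\aleph_0}$, and none of density $\aleph_n$ for any given $n$. This falls short of a full answer to the question. We do not treat $\aleph_1$, $\aleph_2$ and the larger cardinals in a single model, and successors of singular cardinals remain open.

The forcing is Mitchell's [Mi1], presented as in Abraham [Ab]. The proof of 3.4 adapts to the supremum norm the splitting argument behind the approximation property ([Mi1], [Ha], [Mi2]). Claim 2.2 is the argument of W. Johnson reproduced in [Ko, Theorem 2.1]. The closest precedent for 4.1 is the theorem of Hida and Koszmider [HiKo] that, consistently, every discrete family of continuum many operators on $\ell_2$ has an irredundant subfamily of the same size. Our theorems make no assumption on how the space is represented.

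**1.1 Notation.** 1) Banach spaces are real and infinite-dimensional, and $\operatorname{dens}$ is the density character. A *biorthogonal system* in $X$ is a family $\langle (x_i,f_i):i\in I\rangle$ in $X\times X^*$ with $f_i(x_i)=1$ and $f_i(x_j)=0$ for $i\ne j$. The supremum of the sizes of such systems is $\operatorname{biort}(X)$.

2) A family of vectors is *minimal* if no member lies in the closed span of the others. By the Hahn–Banach theorem, these are exactly the vector parts of biorthogonal systems.

3) For $Y\subseteq\ell_\infty(A)$ and $a\subseteq A$, let $Y{\restriction}a=\{y{\restriction}a:y\in Y\}$. Distances between real functions are taken in the supremum norm.

4) In forcing, $r\le r'$ means that $r'$ is stronger. A forcing is *$\kappa$-complete* if increasing sequences of length $<\kappa$ have upper bounds.

## §2 Minimal families

**2.1 Observation.** Let $\lambda$ be regular and uncountable.

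1) If $T$ is a bounded operator and $\langle Tx_i:i\in I\rangle$ is minimal, then so is $\langle x_i:i\in I\rangle$.

2) A normed space of density $\ge\lambda$ contains $\lambda$ unit vectors at mutual distances $\ge 1/2$. A set of density $<\lambda$ contains fewer than $\lambda$ of them.

3) If $Y\subseteq\ell_\infty(\lambda)$ is a subspace of density $<\lambda$, then for every large enough $\delta<\lambda$ the map $y\mapsto y{\restriction}\delta$ is an isometry on $Y$.

4) A Banach space of density $\lambda$ embeds isometrically in $\ell_\infty(\lambda)$.

*Proof.* Part (1) is immediate, and (2) follows from Riesz's lemma. For (3), note that the norm of each member of a dense subset of $Y$ is computed on countably many coordinates. For (4), use a norming set of $\lambda$ functionals. $\square_{2.1}$

**2.2 Claim.** *Assume $\operatorname{dens}(X)=\lambda=\kappa^+$ and $X$ has no minimal family of size $\lambda$.* **Then** *there is a bounded operator $T:X\to\ell_\infty(\kappa)$ with $|T[X]|\ge\lambda$.*

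*Proof.* Try to choose $(x_\alpha,f_\alpha)$ by induction on $\alpha<\lambda$. Take $x_\alpha$ in $K_\alpha=\bigcap_{\gamma<\alpha}\ker f_\gamma$ but outside the closed span of $\{x_\gamma:\gamma<\alpha\}$. Then take $f_\alpha$ vanishing on that span, with $f_\alpha(x_\alpha)=1$.

By the assumption, the induction stops at some $\alpha<\lambda$. So $\operatorname{dens}(K_\alpha)\le\kappa$, and hence $\operatorname{dens}(X/K_\alpha)=\lambda$. The operator $x\mapsto\langle f_\gamma(x)/\|f_\gamma\|:\gamma<\alpha\rangle$ has kernel $K_\alpha$, so it has at least $\lambda$ values. Since $|\alpha|\le\kappa$, we are done. $\square_{2.2}$

**2.3 Claim.** *Assume:*

(a) *$\lambda$ is regular and uncountable, and $y_\beta\in\ell_\infty(\lambda)$ for $\beta<\lambda$ are at mutual distances $\ge1/2$;*

(b) *$\Psi\subseteq\ell_\infty(\lambda)$ is a subspace of density $<\lambda$;*

(c) *for every $\delta<\lambda$ there are unboundedly many $\beta<\lambda$ such that $y_\beta{\restriction}\delta$ is in the closure of $\Psi{\restriction}\delta$.*

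**Then** *$\langle y_\beta:\beta<\lambda\rangle$ has a minimal subfamily of size $\lambda$.*

*Proof.* We choose $\delta_\xi,\beta_\xi<\lambda$ by induction on $\xi<\lambda$. Let $Y_\xi$ be the closed span of $\Psi\cup\{y_{\beta_\eta}:\eta<\xi\}$. It has density $<\lambda$. By 2.1(3), choose $\delta_\xi\ge\sup_{\eta<\xi}\delta_\eta$ such that restriction to $\delta_\xi$ is an isometry on $Y_\xi$. By (a) and (c), choose $\beta_\xi$ such that
$$y_{\beta_\xi}\notin Y_\xi,\qquad y_{\beta_\xi}{\restriction}\delta_\xi\in\overline{\Psi{\restriction}\delta_\xi}.$$

Now fix $\xi$, and let $T$ be restriction to $\delta_{\xi+1}$. As $T$ is an isometry on $Y_{\xi+1}$, the subspace $T[Y_\xi]$ is closed and does not contain $Ty_{\beta_\xi}$. It clearly contains $Ty_{\beta_\eta}$ for $\eta<\xi$. For $\eta>\xi$ we have $\delta_\eta\ge\delta_{\xi+1}$, so
$$Ty_{\beta_\eta}\in\overline{T[\Psi]}\subseteq T[Y_\xi].$$
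Hence $y_{\beta_\xi}$ is outside the closed span of the other chosen vectors. $\square_{2.3}$

## §3 The forcing

Throughout §3 and §4, the ground model $V$ satisfies GCH.

**3.1 Definition.** Let $\theta$ be an infinite regular cardinal and $\zeta\ge1$ an ordinal. Let $\langle\lambda_i:i<\zeta\rangle$ be an increasing sequence of inaccessibles with $\theta,\zeta<\lambda_0$, and let $\Lambda=\sup_i\lambda_i$.

1) Let $\kappa_0=\theta^+$ and $\kappa_{i+1}=\lambda_i$. For limit $i$ let $\kappa_i=(\sup_{j<i}\lambda_j)^+$. Let $J_i$ be the set of successor ordinals in $(\kappa_i,\lambda_i)$.

2) For $S\subseteq\Lambda$, let $\mathbb A(S)$ be the set of partial functions from $S\times\theta$ to $2$ of size $<\theta$, ordered by inclusion. We write $p{\restriction}S$ for $p{\restriction}(S\times\theta)$, and $\mathbb A$ for $\mathbb A(\Lambda)$.

3) The members of $\mathbb M$ are the pairs $(p,q)$ such that:

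- (a) $p\in\mathbb A$;
- (b) $q$ is a function with $\operatorname{dom}q\subseteq\bigcup_iJ_i$, and $|J_i\cap\operatorname{dom}q|<\kappa_i$ for every $i$;
- (c) for $\beta\in J_i\cap\operatorname{dom}q$, $q(\beta)$ is a nice $\mathbb A(\beta)$-name for a partial function from $\kappa_i$ to $\beta$ of size $<\kappa_i$.

We read $q(\beta)$ as the empty function when $\beta\notin\operatorname{dom}q$.

4) $(p,q)\le(p',q')$ iff $p\subseteq p'$, $\operatorname{dom}q\subseteq\operatorname{dom}q'$, and $p'{\restriction}\beta\Vdash q(\beta)\subseteq q'(\beta)$ for every $\beta\in\operatorname{dom}q$.

5) Let $q\le_{\rm pr}q'$ mean $(\emptyset,q)\le(\emptyset,q')$. Let $\mathbb T$ be the set of second coordinates with this order. It is the full product of its parts $\mathbb T_i$ on the sets $J_i$.

6) $G\subseteq\mathbb M$ is generic over $V$, and $g\subseteq\mathbb A$ is the generic it induces.

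**3.2 Claim.** *In $V[G]$ the following hold.*

1) *If $a\in V$ has size $\le\theta$ in $V$, then every real function on $a$ lies in $V[g{\restriction}S]$ for some $S\in V$ of size $\le\theta$. Every set of at most $\theta$ members of $V$ is included in a set from $V$ which has size $\le\theta$ in $V$.*

2) *Every set of fewer than $\lambda_i$ members of $V$ is included in a set from $V$ which has size $<\lambda_i$ in $V$.*

3) *Cardinals $\le\theta$ are preserved, each $\kappa_i$ and each $\lambda_i$ is regular, and $\lambda_i=\kappa_i^+$.*

4) *If $\theta>\aleph_0$, then no new $\omega$-sequences of ordinals are added, so $\kappa_i^{\aleph_0}=\kappa_i$.*

*Proof.* The identity map from $\mathbb A\times\mathbb T$ to $\mathbb M$ is a projection. Indeed, given $(p,q)\le(p',q')$, let $q''(\beta)$ name $q'(\beta)$ if $p'{\restriction}\beta$ is in the generic, and $q(\beta)$ otherwise. Then $q\le_{\rm pr}q''$ and $(p',q')\le(p',q'')$. So $V[G]$ lies between $V[g]$ and an extension by $\mathbb A\times\mathbb T$.

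The forcing $\mathbb A$ is $\theta$-complete and $\theta^+$-c.c. Each $\mathbb T_i$ is $\kappa_i$-complete, by taking names for unions. By the $\Delta$-system lemma and the inaccessibility of $\lambda_i$, the forcing $\mathbb A\times\prod_{j\le i}\mathbb T_j$ is $\lambda_i$-c.c., while $\prod_{j>i}\mathbb T_j$ is $\lambda_i$-complete.

We use Easton's lemma: if $\mathbb P$ is $\chi$-c.c. and $\mathbb Q$ is $\chi$-complete, with $\chi$ regular, then every sequence of ordinals of length $<\chi$ added by $\mathbb P\times\mathbb Q$ lies in the extension by $\mathbb P$. Taking $\chi=\theta^+$ gives (1), since a real function on $a$ is coded by a subset of $a\times\mathbb Q$. Taking $\chi=\lambda_i$ gives (2). It also follows that $\theta^+$ and the $\lambda_i$ stay regular.

Let $i$ be a limit. Then $\sup_{j<i}\lambda_j$ is singular. So if $\kappa_i$ were not regular in $V[G]$, its cofinality would be below some $\lambda_j$ with $j<i$, contradicting (2).

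By genericity, each $\beta\in J_i$ is an image of $\kappa_i$ in $V[G]$, so $\lambda_i=\kappa_i^+$. The remaining assertions follow from the $\theta$-completeness of $\mathbb A\times\mathbb T$ and GCH. $\square_{3.2}$

**3.3 Definition.** Let $\alpha<\Lambda$ be a limit ordinal and $S\subseteq\Lambda\setminus\{\alpha\}$. Put
$$\mathbb R=\mathbb R_{\alpha,S}=\{(p,q)\in\mathbb M:p\in\mathbb A(\alpha\cup S),\ \operatorname{dom}q\subseteq\alpha\}.$$
For $r=(p,q)\in\mathbb M$ let $r{\restriction}\mathbb R=(p{\restriction}(\alpha\cup S),\,q{\restriction}\alpha)$. If $r{\restriction}\mathbb R\le s=(p',q')\in\mathbb R$, let
$$r\oplus s=\bigl(p\cup p',\ q'\cup q{\restriction}[\alpha,\Lambda)\bigr).$$

This is a common extension of $r$ and $s$, and its restriction to $\mathbb R$ is $s$. So $\mathbb R$ is a complete subforcing of $\mathbb M$.

**3.4 Claim.** *Let $\mathbb R=\mathbb R_{\alpha,S}$ and $W=V[G\cap\mathbb R]$. Let $A\in V$, and let $y\in V[G]$ be a bounded real function on $A$. Assume:*

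$(*)$ *for every $a\in V$ with $a\subseteq A$ and $|a|\le\theta$, the function $y{\restriction}a$ is a uniform limit of functions from $W$.*

**Then** *$y$ is a uniform limit of functions from $W$.*

*Proof.* Fix a name $\dot y$ for $y$ and a rational $\varepsilon>0$. We find $w\in W$ with $\|y-w\|\le\varepsilon$.

Say that $r\in\mathbb M$ *splits* if there are $t\in A$, a rational $u$, and $r^0,r^1\ge r$ such that
$$r^0{\restriction}\mathbb R=r^1{\restriction}\mathbb R,\qquad r^0\Vdash\dot y(t)\le u,\qquad r^1\Vdash\dot y(t)\ge u+\varepsilon .$$

*First case: some $r\in G$ does not split.*

In $W$, for $t\in A$ let
$$Q_t=\{u\in\mathbb Q:\text{ some }r^0\ge r\text{ with }r^0{\restriction}\mathbb R\in G\text{ forces }\dot y(t)\le u\}.$$
Every rational above $y(t)$ is in $Q_t$, with a witness from $G$.

Let $u\in Q_t$, with witness $r^0$, and suppose $y(t)>u+\varepsilon$. Some $r^1\in G$ above $r$ forces this. Take $s\in G\cap\mathbb R$ above both $r^0{\restriction}\mathbb R$ and $r^1{\restriction}\mathbb R$. Then $r^0\oplus s$ and $r^1\oplus s$ show that $r$ splits, a contradiction.

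So $w(t)=\inf Q_t$ satisfies $y(t)-\varepsilon\le w(t)\le y(t)$, and $w\in W$ is as required.

*Second case: every $r\in G$ splits.*

By genericity there is $r^*=(p^*,q^*)\in G$ all of whose extensions split. Without loss of generality $r^*$ forces $(*)$. We work in $V$ and reach a contradiction.

By induction on $\xi\le\theta$ we choose:

- a $\le_{\rm pr}$-increasing sequence of $q_\xi$, with $q_0=q^*$;
- an increasing continuous sequence of sets $U_\xi\subseteq\Lambda$ of size $\le\theta$, with $p^*\in\mathbb A(U_0)$.

At limit stages, including $\theta$, we use the $\theta^+$-completeness of $\mathbb T$. At each stage $\xi<\theta$ we treat one condition $p_\xi\in\mathbb A(U_\xi)$ extending $p^*$. We have $|\mathbb A(U_\xi)|\le\theta$ and $\mathbb A(U_\theta)=\bigcup_{\xi<\theta}\mathbb A(U_\xi)$. So by bookkeeping we can arrange:

$\otimes_1$ every $p\in\mathbb A(U_\theta)$ extending $p^*$ is $p_\xi$ for some $\xi<\theta$.

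At stage $\xi$, the condition $(p_\xi,q_\xi)\ge r^*$ splits. Let $t_\xi$, $u_\xi$, $(p^0_\xi,q^0)$ and $(p^1_\xi,q^1)$ witness this. Extend $p^0_\xi$ and $p^1_\xi$ by opposite values at one unused point of $\{\alpha\}\times\theta$. Since $\alpha\notin\alpha\cup S$, the restrictions to $\mathbb R$ remain equal. Choose $U_{\xi+1}$ so that $p^0_\xi,p^1_\xi\in\mathbb A(U_{\xi+1})$.

For $\beta\in\operatorname{dom}q^0\cup\operatorname{dom}q^1$, let $q_{\xi+1}(\beta)$ be a nice name for
$$
\begin{cases}
q^\ell(\beta)&\text{if }p^\ell_\xi{\restriction}\beta\text{ is in the generic }(\ell=0,1),\\
q_\xi(\beta)&\text{if neither is.}
\end{cases}
$$
This is well defined. For $\beta<\alpha$ the clauses for $\ell=0$ and $\ell=1$ coincide. For $\beta>\alpha$ they exclude each other. The value $\beta=\alpha$ does not occur, as $\alpha$ is a limit.

Now $q_\xi\le_{\rm pr}q_{\xi+1}$ and $(p^\ell_\xi,q^\ell)\le(p^\ell_\xi,q_{\xi+1})$. Hence:

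$\otimes_2$ $(p^0_\xi,q_{\xi+1})\Vdash\dot y(t_\xi)\le u_\xi$ and $(p^1_\xi,q_{\xi+1})\Vdash\dot y(t_\xi)\ge u_\xi+\varepsilon$.

Having finished the induction, let $a=\{t_\xi:\xi<\theta\}$. By $(*)$ there are $(p,q)\ge(p^*,q_\theta)$ and an $\mathbb R$-name $\dot w$ for a real function on $a$ such that
$$(p,q)\Vdash\|\dot y{\restriction}a-\dot w\|<\varepsilon/4 .$$
By $\otimes_1$, fix $\xi$ with $p{\restriction}U_\theta=p_\xi$. For $\ell=0,1$, the pair $r^\ell=(p\cup p^\ell_\xi,\,q)$ is a condition. It extends both $(p,q)$ and $(p^\ell_\xi,q_{\xi+1})$. Also $r^0{\restriction}\mathbb R=r^1{\restriction}\mathbb R$.

Choose $s\in\mathbb R$ above this common restriction, and a rational $v$, such that $s\Vdash|\dot w(t_\xi)-v|<\varepsilon/4$. Both $r^0\oplus s$ and $r^1\oplus s$ force $|\dot y(t_\xi)-v|<\varepsilon/2$. By $\otimes_2$, the first gives $v<u_\xi+\varepsilon/2$ and the second gives $v>u_\xi+\varepsilon/2$, a contradiction. $\square_{3.4}$

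## §4 Biorthogonal systems in the extension

**4.1 Claim.** *Let $\lambda=\lambda_i$, and let $a\in V$ have size $\le\theta$ in $V$.* **Then** *in $V[G]$, every linear subspace $Z\subseteq\ell_\infty(a)$ of density $\ge\lambda$, closed or not, contains a minimal family of size $\lambda$.*

*Proof.* Work in $V[G]$. Choose $z_\beta\in Z$ for $\beta<\lambda$ at mutual distances $\ge1/2$. By 3.2(1), choose $S_\beta\in V$ of size $\le\theta$ with $z_\beta\in V[g{\restriction}S_\beta]$.

If $\operatorname{cf}(\beta)=\theta^+$, then for some $\gamma<\beta$,
$$S_\beta\cap\bigcup_{\delta<\beta}S_\delta\subseteq\bigcup_{\delta<\gamma}S_\delta .$$
By Fodor's lemma, one $\gamma$ works for all $\beta$ in a stationary set $B\subseteq\lambda$. By 3.2(2), cover $\bigcup_{\delta<\gamma}S_\delta$ by a set $U\in V$ with $U\subseteq\Lambda$ and $|U|<\lambda$. Then $S_\beta\cap S_{\beta'}\subseteq U$ for distinct $\beta,\beta'\in B$.

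Let $V_0=V[g{\restriction}U]$. Since $\lambda$ is inaccessible in $V$, fewer than $\lambda$ real functions on $a$ lie in $V_0$. Each is at distance $<1/4$ from at most one $z_\beta$. So, after removing fewer than $\lambda$ members of $B$:

$\otimes$ if $\beta\in B$ and $v\in V_0$ is a real function on $a$, then $\|z_\beta-v\|\ge1/4$.

Fix $\beta\in B$. Let $P=S_\beta\setminus U$ and $P'=\Lambda\setminus(U\cup P)$. Then $g{\restriction}P$ and $g{\restriction}P'$ are mutually generic over $V_0$. We have $z_\beta\in V_0[g{\restriction}P]$, while every finite rational combination of the $z_{\beta'}$ with $\beta'\in B\setminus\{\beta\}$ lies in $V_0[g{\restriction}P']$. So it suffices to show that $\|z_\beta-w\|\ge1/16$ for every real function $w$ on $a$ in $V_0[g{\restriction}P']$.

Suppose not. Over $V_0$, take an $\mathbb A(P)$-name $\dot z$ for $z_\beta$, an $\mathbb A(P')$-name $\dot w$ for $w$, and a condition $(p,p')$ in the generic forcing $\|\dot z-\dot w\|<1/16$. In $V_0$, choose for each $t\in a$ a rational $v(t)$ and a condition $p'_t\ge p'$ forcing $|\dot w(t)-v(t)|<1/16$.

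Then $(p,p'_t)$ forces $|\dot z(t)-v(t)|<1/8$. This statement concerns only the first factor, so $p$ forces it. Hence $\|z_\beta-v\|\le1/8$, contradicting $\otimes$. $\square_{4.1}$

**4.2 Theorem.** *Assume $\theta>\aleph_0$.* **Then** *in $V[G]$, for every $i<\zeta$, every Banach space of density $\ge\lambda_i$ has a biorthogonal system of size $\lambda_i$.*

*Proof.* Let $\lambda=\lambda_i$ and $\kappa=\kappa_i$, so that $\lambda=\kappa^+$ in $V[G]$. Suppose $X$ is a counterexample. Passing to a subspace, we may assume $\operatorname{dens}(X)=\lambda$. Let $T:X\to\ell_\infty(\kappa)$ be as in 2.2, and let $Y=T[X]$. Thus $|Y|\ge\lambda$.

Let $\mathcal P=([\kappa]^{\le\theta})^V$. By GCH it has size $\kappa$. For $a\in\mathcal P$, the space $Y{\restriction}a$ has no minimal family of size $\lambda$, by 2.1(1). So by 4.1 it has a dense subset $D_a$ of size $\le\kappa$.

By 3.2(1) and 3.2(2), there is one set $S\in V$ of size $<\lambda$ such that each member of each $D_a$ lies in $V[g{\restriction}S]$. Choose a limit ordinal $\alpha\in\lambda\setminus S$, and let $W=V[G\cap\mathbb R_{\alpha,S}]$. This model includes $V[g{\restriction}S]$. So every $y\in Y$ satisfies $(*)$ of 3.4, and is therefore a uniform limit of functions from $W$.

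In $V$, the forcing $\mathbb R_{\alpha,S}$ has size $<\lambda$, and $\lambda$ is inaccessible. Counting names, $W$ has fewer than $\lambda$ real functions on $\kappa$. In $V[G]$ these form a set of size $\le\kappa$. By 3.2(4),
$$|Y|\le\kappa^{\aleph_0}=\kappa,$$
a contradiction. $\square_{4.2}$

**4.3 Conclusion.** *Let $\theta=\aleph_1$ and let $\zeta$ be a limit ordinal.* **Then** *$V[G]$ satisfies CH, and for every Banach space $X\in V[G]$ with $\aleph_3\le\operatorname{dens}(X)\le\aleph_\zeta$:*

(a) *if $\operatorname{dens}(X)$ is not the successor of a singular cardinal, then $\operatorname{biort}(X)=\operatorname{dens}(X)$;*

(b) *in any case, $\operatorname{dens}(X)\le\operatorname{biort}(X)^+$.*

*Proof.* No reals are added, so CH holds. By 3.2(3), in $V[G]$ we have $\kappa_0=\aleph_2$ and $\Lambda=\aleph_\zeta$. The $\lambda_i$ are exactly the successors of regular cardinals in $[\aleph_3,\aleph_\zeta)$, and they are cofinal in every uncountable limit cardinal $\le\aleph_\zeta$. Now apply 4.2. $\square_{4.3}$

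To reach $\aleph_2$ we have to take $\theta=\aleph_0$. The last line of the proof of 4.2 then fails: $2^{\aleph_0}=\aleph_2$ in $V[G]$, so even a separable space has $\aleph_2$ elements. We use 2.3 instead.

**4.4 Theorem.** *Assume $\theta=\aleph_0$, $\zeta=1$, and $\lambda=\lambda_0$ is weakly compact.* **Then** *in $V[G]$ we have $2^{\aleph_0}=\aleph_2=\lambda$, and every Banach space of density $\ge\aleph_2$ has a biorthogonal system of size $\aleph_2$.*

*Proof.* The cardinal arithmetic follows from 3.2. Here $\mathbb M\subseteq V_\lambda$ is $\lambda$-c.c., so every bounded subset of $\lambda$ in $V[G]$ has a name in $V_\lambda$.

By 2.1(4), it is enough to treat a subspace $X\subseteq\ell_\infty(\lambda)$ of density $\lambda$. Choose unit vectors $\bar y=\langle y_\beta:\beta<\lambda\rangle$ in $X$ at mutual distances $\ge1/2$.

*First case: $X{\restriction}a$ has density $\lambda$ for some countable $a\subseteq\lambda$ from $V$.*

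We are done by 4.1 and 2.1(1).

*Second case: there is no such $a$.*

Then for each countable $a\subseteq\lambda$ from $V$ there is $\beta_a<\lambda$ such that:

$\otimes_a$ for every $\beta<\lambda$, $\;y_\beta{\restriction}a$ is in the closure of $\{y_\gamma{\restriction}a:\gamma<\beta_a\}$.

We shall find a separable $\Psi$ as in 2.3.

In $V$, take a transitive $M\models\mathrm{ZFC}^-$ of size $\lambda$, closed under sequences of length $<\lambda$, which contains $V_\lambda$, $\mathbb M$ and a name for $\bar y$. By the embedding characterization of weak compactness (see [Cu]), there is an elementary $j:M\to N$ with $N$ transitive and critical point $\lambda$.

The forcing $j(\mathbb M)$ is that of 3.1, defined in $N$ for $j(\lambda)$. Its subforcing $\mathbb R_{\lambda,\emptyset}$ is $\mathbb M$. Forcing over $V[G]$, take $H\subseteq j(\mathbb M)$ generic over $V$ with $H\cap\mathbb M=G$. As $j$ fixes each member of $\mathbb M$, it lifts to $j:M[G]\to N[H]$. The proofs of 3.2(1) and 3.4 go through in $N$ for $j(\mathbb M)$.

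Put
$$y=j(\bar y)(\lambda){\restriction}\lambda\in N[H].$$
Let $a\in N$ be a countable subset of $\lambda$. Then $a\in V_\lambda$, and $j$ fixes $a$, $\beta_a$ and each $y_\gamma{\restriction}a$. Applying $j$ to $\otimes_a$, we see that $y{\restriction}a$ is in the closure of $\{y_\gamma{\restriction}a:\gamma<\beta_a\}$. Each of these functions has an $\mathbb M$-name in $V_\lambda$, so it lies in $N[G]$.

By 3.4, applied in $N$ with $W=N[G]$, the function $y$ is a uniform limit of functions from $N[G]$. The approximating sequence need not belong to $N[G]$. However, by 3.2(1) in $N$, a single countable set from $N$ contains $\mathbb M$-names for all its terms. Hence there is a sequence
$$\langle\psi_k:k<\omega\rangle\in N[G]\subseteq V[G]$$
of bounded real functions on $\lambda$ such that $y$ is in the closure of $\{\psi_k:k<\omega\}$. In $V[G]$, let $\Psi$ be the closed span of the $\psi_k$.

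It remains to check 2.3(c). Fix $\delta,\gamma<\lambda$. The sequence $e=\langle\psi_k{\restriction}\delta:k<\omega\rangle$ is coded by a bounded subset of $\lambda$ in $V[G]$. So $e\in M[G]$ and $j(e)=e$. The model $N[H]$ satisfies

> for some $\beta\in(\gamma,j(\lambda))$, the function $j(\bar y)(\beta){\restriction}\delta$ is in the closure of the range of $e$,

as witnessed by $\beta=\lambda$. By elementarity there is $\beta\in(\gamma,\lambda)$ such that $y_\beta{\restriction}\delta$ is in the closure of the range of $e$, and hence in the closure of $\Psi{\restriction}\delta$.

So 2.3 applies in $V[G]$, and gives a minimal family of size $\lambda$ in $X$. $\square_{4.4}$

**4.5 Remark.** 1) Assuming GCH in $V$ costs nothing, since inaccessibility and weak compactness pass to $L$.

2) For a single cardinal $\aleph_n$ with $n\ge3$, one inaccessible suffices: take $\theta=\aleph_{n-2}$ and $\zeta=1$ in 4.2.

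3) Both of our models contain a counterexample of density $\aleph_1$. The model of 4.3 satisfies CH, so Kunen's example exists there. The reals of the model of 4.4 are those of a Cohen extension, so $\mathfrak b=\aleph_1$ there and [To1] applies.
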